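\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcl}{\mathcal}
\newcommand{\mfk}{\mathfrak}
\newcommand{\mrm}{\mathrm}
\newcommand{\Mbar}{\bar{\mfk{M}}_{X,\mcl{F}}}
\newcommand{\VS}{\mcl{V}_{\Sigma,\mcl{F}}}
\newcommand{\Vs}{\mcl{V}_{\sigma,\mcl{F}}}
\newcommand{\VSbar}{\bar{\mcl{V}}_{\Sigma,\mcl{F}}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf\LARGE Indecomposable $G$-constellations and crepant resolutions: a short proof of Yamagishi's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
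\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $G\subset SL_n(\C)$ be a finite abelian group. Yamagishi proved that a gnat family makes a crepant resolution $X$ of $\C^n/G$ the normalization of a fine moduli space of $G$-constellations exactly when all of its fibers are indecomposable. We give a short proof, based on the observation that each coordinate of a toric chart of $X$ is the value of the family on a single arrow of the McKay quiver. The proof also shows that the normalization is unnecessary.
\end{abstract}

\section{Introduction}\label{1}

Let $G$ be a finite abelian subgroup of $SL_n(\C)$ and let $X\to\C^n/G$ be a crepant resolution. This paper concerns the question of when $X$ is a moduli space of $G$-constellations, that is, of $G$-equivariant $\C[\C^n]$-modules on which $G$ acts by the regular representation.

In dimension three, the moduli spaces of $\theta$-stable $G$-constellations for generic $\theta$ are crepant resolutions \cite{BKR}, and every projective crepant resolution is one of them \cite{CI}. Non-projective resolutions cannot arise in this way. Logvinenko \cite{L1} started instead from $X$ and classified the {\it gnat families} on it, which are the families of $G$-constellations extending the family of free orbits. He used one of them to give a moduli description of a non-projective crepant resolution \cite{L2}.

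To each gnat family $\mcl{F}$ on $X$, Yamagishi \cite{Y} attached a toric variety $\Mbar$ and a morphism $\alpha:X\to\Mbar$ (see Subsection \ref{4.2}), and he determined when these give a moduli description of $X$. Our purpose is to give a simpler proof of his criterion \cite[Theorem 1.1]{Y}, which is the equivalence in the following theorem.

\begin{thm}\label{main}(=Theorem \ref{main'})
Let $G\subset SL_n(\C)$ be a finite abelian group and let $\mcl{F}$ be a gnat family on a crepant resolution $X$ of $\C^n/G$, projective or not. The following are equivalent.
\begin{itemize}
\item[(a)] The morphism $\alpha$ is an isomorphism, $\Mbar$ is the normalization of a fine moduli space of $G$-constellations, and the universal family pulls back to $\mcl{F}$.
\item[(b)] All fibers of $\mcl{F}$ are indecomposable.
\end{itemize}
When they hold, $X$ is itself a fine moduli space with universal family $\mcl{F}$.
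\end{thm}

The substantial implication is (b)$\Rightarrow$(a). The proof in \cite{Y} maps the spectrum of the Cox ring of $X$ to a space of quiver representations and describes the fan of the quotient $\Mbar$. It then studies the fibers along the exceptional divisors to see that none of these divisors is contracted, proves that $\Mbar$ is $\mathbb{Q}$-factorial by a second quotient construction, and compares the fans.

We replace these steps by one lemma. On a toric chart of $X$ with coordinates $u_1,\dots,u_n$, each arrow of the McKay quiver acts on $\mcl{F}$ by a monomial in the $u_k$, which we call its label. Lemma \ref{key} says that {\it every $u_k$ is a label}. Its proof is one paragraph, and rests on the fact that a continuous map $\R^n\to\R^n$ at bounded distance from the identity is surjective. Given the lemma, one reads off from the coordinate rings that, under (b), the frame bundle of $\mcl{F}$ is an open subset of the main component of the space of quiver representations. This gives (a) together with the last sentence of the theorem, which goes beyond \cite{Y}.

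Several ingredients come from earlier work. Charts built from monomial bases are due to Nakamura \cite{N} and, for $G$-constellations, to Jung \cite[\S2]{J}, whose semigroup $S(\Gamma)$ is the one generated by our labels. The closest precedent for Lemma \ref{key} that we know is in dimension three: Ishii and Ueda \cite[\S4]{IU}, following Nakamura, use an Euler characteristic count on a real $2$-torus to find three arrows that serve as coordinates near a stable torus-fixed representation. Applying Brouwer's theorem to a piecewise linear map on the standard triangulation of $\R^n$ is a classical device, found for example in Gale's treatment of the game of Hex \cite{G}. For (a)$\Rightarrow$(b) we use essentially the dimension count of \cite[Lemma 5.1]{Y}.

Sections \ref{2}, \ref{3} and \ref{4} set up moduli spaces, toric charts and gnat families respectively. This material is known, and we include the short proofs so that no result of \cite{Y} is used. The new argument is in Section \ref{5}.

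\vspace{5mm}
\noindent\underline{Conventions \& Notations}\\
Schemes are of finite type over $\C$, varieties are integral and separated, and points are closed. Resolutions are proper. We write $\chi(G)$ for the character group of $G$, $\rho_0$ for the trivial character, and $r=|G|$. Decompositions of $G$-constellations are $G$-equivariant, as in the proofs of \cite{Y}; without equivariance even a free orbit would decompose. Statement numbers in \cite{Y} refer to the arXiv version.

\section{Fine moduli spaces of $G$-constellations}\label{2}

Choose coordinates $x_1,\dots,x_n$ on $V=\C^n$ such that $G$ acts on $x_j$ through a character $\chi_j$. Let $M\cong\Z^n$ be the group of Laurent monomials in the $x_j$. The weight map $\mrm{wt}:M\to\chi(G)$ is surjective, and we denote its kernel by $M_G$. The {\it McKay quiver} $Q$ has vertex set $\chi(G)$ and an arrow $(\rho,j)$ from $\rho$ to $\rho\chi_j$ for every $\rho$ and $j$. It is connected.

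A {\it family of $G$-constellations} on a scheme $S$ is a direct sum of line bundles $\mcl{E}=\bigoplus_{\rho\in\chi(G)}\mcl{E}_\rho$ with commuting $\mcl{O}_S$-linear operators $x_1,\dots,x_n$ such that $x_j\mcl{E}_\rho\subset\mcl{E}_{\rho\chi_j}$. As in \cite{Y}, we remove the freedom of twisting by a line bundle by requiring $\mcl{E}_{\rho_0}=\mcl{O}_S$. Any isomorphism of families can be rescaled to be the identity on this summand. A {\it $G$-constellation} is a family on a point.

A {\it frame} of $\mcl{E}$ is a choice of local generators $e_\rho$ of the $\mcl{E}_\rho$ with $e_{\rho_0}=1$. The frames form a Zariski locally trivial principal bundle $P(\mcl{E})\to S$ under the torus
$$T=\{(t_\rho)\in(\C^*)^{\chi(G)}\mid t_{\rho_0}=1\}\cong(\C^*)^{r-1},$$
acting by $e_\rho\mapsto t_\rho^{-1}e_\rho$. Writing $x_je_\rho=p_{\rho,j}e_{\rho\chi_j}$ defines a morphism
$$\Phi_\mcl{E}:P(\mcl{E})\to\mcl{R},$$
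where $\mcl{R}\subset\mrm{Spec}\,\C[p_{\rho,j}]$ is the closed subscheme defined by the commutativity of the $x_j$. This morphism is equivariant for the action $p_{\rho,j}\mapsto t_\rho^{-1}t_{\rho\chi_j}p_{\rho,j}$. The bundle $P(\mcl{E})$ records the line bundles and $\Phi_\mcl{E}$ records the operators, so together they determine $\mcl{E}$. In particular the $T$-orbits in $\mcl{R}$ are the isomorphism classes of $G$-constellations.

For a point $p\in\mcl{R}$, let $Q_p$ be the unoriented graph on $\chi(G)$ whose edges are the arrows with $p_{\rho,j}\ne0$. The direct summands of $p$ correspond to the unions of components of $Q_p$, and $t\in T$ fixes $p$ exactly when it is constant on each component. Hence
\begin{equation}\label{indec}
p\text{ is indecomposable}\iff Q_p\text{ is connected}\iff\dim T\cdot p=r-1.
\end{equation}

The points $(z_jt_\rho^{-1}t_{\rho\chi_j})_{\rho,j}$ with $z\in(\C^*)^n$ and $t\in T$ form a torus $T_\mcl{V}\subset\mcl{R}$ containing $T$. Let $\mcl{V}$ be its closure, with the reduced structure. This variety is the irreducible component of $\mcl{R}$ whose GIT quotients $\mfk{M}_\theta$ are called the coherent components \cite[Theorem 3.10]{CMT}.

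\begin{dfn}\label{fine}
Let $W\subset\mcl{R}$ be a $T$-invariant locally closed subscheme. A family $\mcl{E}$ is a {\bf $W$-family} if $\Phi_\mcl{E}$ factors through $W$. A scheme $Y$ with a $W$-family $\mcl{U}$ is a {\bf fine moduli space} (for $W$) if every $W$-family on a scheme $S$ is isomorphic to $f^*\mcl{U}$ for a unique morphism $f:S\to Y$.
\end{dfn}

The moduli spaces in Yamagishi's theorem come from open subsets $W\subset\mcl{V}$. We prove (b)$\Rightarrow$(a) with the same open subset as in \cite{Y}, and (a)$\Rightarrow$(b) for arbitrary $W$. The next lemma is the usual descent argument (cf. \cite[Proposition 5.3]{Kin}).

\begin{lem}\label{descent}
Let $\mcl{U}$ be a family on $Y$ such that $\Phi_\mcl{U}$ is an isomorphism onto $W$. Then $(Y,\mcl{U})$ is a fine moduli space for $W$.
\end{lem}

\begin{proof}
Let $\mcl{E}$ be a $W$-family on $S$. The equivariant morphism $\Phi_\mcl{U}^{-1}\circ\Phi_\mcl{E}:P(\mcl{E})\to P(\mcl{U})$ covers a morphism $f:S\to Y$. It identifies $P(\mcl{E})$ with $f^*P(\mcl{U})$ compatibly with the maps to $\mcl{R}$, so $\mcl{E}\cong f^*\mcl{U}$. The morphism $f$ depends only on the isomorphism class of $\mcl{E}$, and it equals $g$ when $\mcl{E}=g^*\mcl{U}$. This proves uniqueness.
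\end{proof}

\section{Toric charts of crepant resolutions}\label{3}

Fix a crepant resolution $\pi:X\to\C^n/G$. Crepancy means that the invariant form $\omega=dx_1\wedge\dots\wedge dx_n$ is regular and nowhere zero on $X$. In particular $\pi$ is \'etale, hence an isomorphism, over the torus $T_G=(\C^*)^n/G=\mrm{Spec}\,\C[M_G]$.

In \cite{Y} the Cox ring is used to see that $X$ is toric. One can instead lift vector fields, as Kaledin \cite[\S3]{Ka} does for projective resolutions.

\begin{prop}\label{toric}
$X$ is a toric variety with big torus $T_G$. For each maximal cone $\sigma$ of its fan $\Sigma$, the corresponding chart is $X_\sigma=\mrm{Spec}\,\C[u_1,\dots,u_n]$, where $u_1,\dots,u_n$ is a basis of $M_G$ satisfying
\begin{equation}\label{crepant}
u_1\cdots u_n=x_1\cdots x_n.
\end{equation}
\end{prop}

\begin{proof}
A $G$-invariant polynomial differential form on $V$ is regular on $X$. Indeed, it is regular on the normalization of $X$ in $\C(V)$, which maps to $V$, and a pole along a divisor $z=0$ would survive the substitution $z=w^e$. Contraction with $\omega$ identifies the tangent sheaf of $X$ with $\Omega_X^{n-1}$ and sends $x_j\partial/\partial x_j$ to such a form. So these commuting vector fields are regular on $X$. Their flows exist for all complex times on $\C^n/G$, and therefore on $X$ because $\pi$ is proper. Thus the action of $T_G$ on itself extends to a holomorphic map $T_G\times X\to X$. This map is also rational, so it is a morphism, and $X$ is toric.

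As $\pi$ is proper and $X$ is smooth, each maximal cone is smooth of dimension $n$, which gives the basis $u_1,\dots,u_n$. Comparing the two logarithmic volume forms on $T_G$, we find
$$\omega=c\,\frac{x_1\cdots x_n}{u_1\cdots u_n}\,du_1\wedge\dots\wedge du_n\qquad(c\in\C^*).$$
The monomial in this formula is a unit on $X_\sigma\cong\C^n$, so it equals $1$.
\end{proof}

\section{Gnat families on crepant resolutions}\label{4}

\subsection{Labels of arrows}\label{4.1}

\begin{dfn}(\cite{L1})
A family $\mcl{F}$ on $X$ is a {\bf gnat family} if, for each point $y\in X$, the $\C[V]$-module $\mcl{F}_y$ is supported on the $G$-orbit $\pi(y)$.
\end{dfn}

We fix a gnat family $\mcl{F}$. The following local description is due to Logvinenko (cf. \cite{L1}).

\begin{lem}\label{labels}
On each chart $X_\sigma=\mrm{Spec}\,\C[u_1,\dots,u_n]$ there are a frame of $\mcl{F}$ and Laurent monomials $m_\rho\in M$ of weight $\rho$ such that the arrow $(\rho,j)$ acts by
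$$\ell_{\rho,j}=x_jm_\rho/m_{\rho\chi_j}.$$
Each $\ell_{\rho,j}$ is a monomial in $u_1,\dots,u_n$ with nonnegative exponents.
\end{lem}

\begin{proof}
An element $f\in\C[V]^G$ acts on each line bundle $\mcl{F}_\rho$ by a regular function, which is $\pi^*f$ by the support condition. So the generic fiber of $\mcl{F}$ is a module over the field $\C[V]\otimes_{\C[V]^G}\C(X)=\C(V)$. It has dimension $r$ over $\C(X)$, so the section $1\in\mcl{F}_{\rho_0}$ identifies it equivariantly with $\C(V)$.

Line bundles on $X_\sigma\cong\C^n$ are trivial. Choose generators $m_\rho\in\C(V)$ of the $\mcl{F}_\rho$ with $m_{\rho_0}=1$. The ratios $\ell_{\rho,j}$ then lie in $\C[u_1,\dots,u_n]$. Every arrow lies on a cycle that uses each of $x_1,\dots,x_n$ once, and the product of the ratios along this cycle is $u_1\cdots u_n$ by (\ref{crepant}). Hence each $\ell_{\rho,j}$ is a scalar multiple of a monomial. Since $Q$ is connected, each $m_\rho$ is a scalar multiple of a Laurent monomial, and we rescale to make these scalars $1$.
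\end{proof}

We call $\ell_{\rho,j}$ the {\it label} of the arrow $(\rho,j)$ on $X_\sigma$. At the origin $o_\sigma$ of $X_\sigma$, the nonzero arrows are those with label $1$.

\subsection{The map $\alpha:X\to\Mbar$}\label{4.2}

Put $P=P(\mcl{F})$ and $\Phi=\Phi_\mcl{F}$, and let $q_1:P\to X$ be the projection. The frame of Lemma \ref{labels} identifies $P_\sigma=q_1^{-1}(X_\sigma)$ with $X_\sigma\times T$, and there
\begin{equation}\label{Phi}
\Phi^*p_{\rho,j}=\ell_{\rho,j}\,t_\rho^{-1}t_{\rho\chi_j}.
\end{equation}
For $z\in(\C^*)^n$, this shows that $\Phi$ maps the fiber over $Gz\in T_G$ onto the $T$-orbit of the point $(z_j)_{\rho,j}$. So $\Phi(q_1^{-1}(T_G))=T_\mcl{V}$, and $\Phi$ is a dominant morphism $P\to\mcl{V}$.

Following \cite[\S4.3]{Y}, for each maximal cone $\sigma$ let $\Vs\subset\mcl{V}$ be the affine open subset obtained by inverting the $p_{\rho,j}$ whose label on $X_\sigma$ is $1$, and let $\VS$ be the union of these subsets. By (\ref{Phi}) we have $\Phi(P_\sigma)\subset\Vs$. The normalization $\VSbar$ of $\VS$ is a toric variety with big torus $T_\mcl{V}$.

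\begin{dfn}(\cite[Definition 4.7]{Y})
The variety $\Mbar$ is the {\bf toric quotient} of $\VSbar$ by $T$. That is, it comes with a $T$-invariant toric morphism $q_2:\VSbar\to\Mbar$ through which every $T$-invariant toric morphism factors uniquely.
\end{dfn}

Such a quotient exists for every subtorus of the big torus of a normal toric variety \cite{AH}; we need only its universal property. Since $P$ is smooth and $\Phi$ is dominant, $\Phi$ lifts to $\bar\Phi:P\to\VSbar$. The $T$-invariant morphism $q_2\circ\bar\Phi$ descends to $X$, and this defines $\alpha$:
$$\begin{CD}
P @>\bar\Phi>> \VSbar\\
@Vq_1VV @VVq_2V\\
X @>\alpha>> \Mbar.
\end{CD}$$
In \cite{Y} the upper left corner is an open subset of the spectrum of the Cox ring. Both constructions send $Gz\in T_G$ to $q_2((z_j)_{\rho,j})$, so they define the same morphism $\alpha$.

\section{Proof of the main theorem}\label{5}

The following lemma holds for every gnat family, whether or not its fibers are indecomposable.

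\begin{lem}\label{key}
On each chart $X_\sigma$, every coordinate $u_k$ is the label of an arrow.
\end{lem}

\begin{proof}
Write $M=\Z^n$ additively, with $x_j$ corresponding to the standard basis vector $f_j$. Define $h:\Z^n\to\Z^n$ by $h(w)=w-m_{\mrm{wt}(w)}$, so that
$$h(w+f_j)-h(w)=\ell_{\mrm{wt}(w),j}.$$
The standard (Freudenthal--Kuhn) triangulation of $\R^n$ consists of the simplices with vertices $w_0,\dots,w_n$, where $w_0\in\Z^n$ and $w_i=w_{i-1}+f_{\tau(i)}$ for a permutation $\tau$. Extend $h$ affinely over each simplex to a continuous map $h:\R^n\to\R^n$. Then $v-h(v)$ lies in the convex hull $K$ of the $m_\rho$ for all $v\in\R^n$. For any $c\in\R^n$, the map $v\mapsto c+v-h(v)$ sends the compact convex set $c+K$ to itself, so it has a fixed point by Brouwer's theorem. Thus $h$ is surjective. Countably many hyperplanes cannot cover $\R^n$, so some simplex has an $n$-dimensional image. For this simplex the $n$ labels $h(w_i)-h(w_{i-1})$ are nonzero elements of $\Z_{\ge0}u_1+\dots+\Z_{\ge0}u_n$. Since $w_0$ and $w_n$ have the same weight, their sum is
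$$h(w_n)-h(w_0)=f_1+\dots+f_n=u_1+\dots+u_n$$
by (\ref{crepant}). Hence they are $u_1,\dots,u_n$ in some order.
\end{proof}

\begin{ex}
Take $G=\frac14(1,3)$ and the family of \cite[Example 4.1]{Y}. On the chart with coordinates $u_1=x_1^3/x_2$ and $u_2=x_2^2/x_1^2$ we have
$$\begin{array}{c|cccc}
\rho&\rho_0&\chi_1&\chi_1^2&\chi_1^3\\ \hline
m_\rho&1&x_1^3/x_2^2&x_1^4/x_2^2&x_1^2/x_2\\
\ell_{\rho,1}&u_2&1&u_1&u_1\\
\ell_{\rho,2}&u_2&u_1&u_1u_2&u_2
\end{array}$$
Only one label is $1$, so the fiber at the origin has three summands. Both coordinates nevertheless occur as labels.\qed
\end{ex}

\begin{thm}\label{main'}
Conditions (a) and (b) of Theorem \ref{main} are equivalent. When they hold, $\Phi:P\to\VS$ is an isomorphism and $(X,\mcl{F})$ is a fine moduli space for $\VS$.
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). Fix a maximal cone $\sigma$. Since $\Phi$ is dominant, the homomorphism
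$$\Phi^*:\C[\Vs]\to\C[P_\sigma]=\C[u_1,\dots,u_n][t_\rho^{\pm1}\mid\rho\ne\rho_0]$$
is injective. Let $B$ be its image. By (\ref{Phi}), $B$ contains $(t_\rho^{-1}t_{\rho\chi_j})^{\pm1}$ for every arrow $(\rho,j)$ with label $1$. These arrows connect every vertex to $\rho_0$, because the fiber at $o_\sigma$ is indecomposable. As $t_{\rho_0}=1$, it follows that $B$ contains every $t_\rho^{\pm1}$. By (\ref{Phi}) again, $B$ contains every label, and so it contains $u_1,\dots,u_n$ by Lemma \ref{key}. Therefore $\Phi:P_\sigma\to\Vs$ is an isomorphism.

The inverses $\Vs\to P$ all represent the rational map $\Phi^{-1}$, and $P$ is separated, so they glue. Hence $\Phi:P\to\VS$ is an isomorphism, and $(X,\mcl{F})$ is a fine moduli space for $\VS$ by Lemma \ref{descent}.

In particular $\VS$ is smooth and equals $\VSbar$. The morphism $q_1\circ\Phi^{-1}:\VS\to X$ is toric by (\ref{Phi}). It is also a principal $T$-bundle, so it has the universal property of the toric quotient. Since $q_2=\alpha\circ q_1\circ\Phi^{-1}$, the morphism $\alpha$ is an isomorphism. The smooth variety $X$ is its own normalization, and (a) follows.

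(a)$\Rightarrow$(b). We use only that $\mcl{F}$ is pulled back from a fine moduli space $Y$ for some $W$. Then $\Phi$ factors through $W$. The tautological family on $W$ is classified by a morphism $W\to Y$ whose nonempty fibers are the isomorphism classes, that is, the $T$-orbits. The dimension of the fiber through a point is upper semicontinuous, so the set
$$\{p\in W\mid\dim T\cdot p\ge r-1\}$$
is closed in $W$. By (\ref{indec}) it is the set of indecomposable points. Its preimage in $P$ is closed and contains the dense subset $q_1^{-1}(T_G)$, on which no arrow vanishes. So the preimage is all of $P$, which is (b).
\end{proof}

\begin{rem}
The last paragraph applies equally to $q_2$ if one assumes only that $q_2$ is a geometric quotient, since the finite map $\VSbar\to\VS$ preserves the dimensions of orbits. This is the form in which (a) is used in \cite{Y}.\qed
\end{rem}

Finally, we record what the removal of the normalization gives for the moduli spaces constructed by GIT.

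\begin{cor}
Let $\theta$ be a generic stability condition. If the normalization of the coherent component $\mfk{M}_\theta$ is a crepant resolution of $\C^n/G$, then $\mfk{M}_\theta$ is already smooth.
\end{cor}

\begin{proof}
Let $X$ be the normalization and let $\mcl{F}$ be the pullback of the universal family. This is a gnat family whose fibers are stable, hence indecomposable. The stable locus $\mcl{V}^\theta\subset\mcl{V}$ is a principal $T$-bundle over $\mfk{M}_\theta$, and $\Phi(P)=\mcl{V}^\theta$ because $X\to\mfk{M}_\theta$ is surjective. By Theorem \ref{main'}, $\Phi$ is an open immersion into $\mcl{V}$. Hence $\mcl{V}^\theta$ is smooth, and so is $\mfk{M}_\theta$.
\end{proof}

\end{document}
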